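\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Li}{\mathsf{Li}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\Kim}{\mathsf{Kim}}
\newcommand{\ACGS}{\mathsf{ACGS}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oC}{\overline{C}}
\newcommand{\vir}{\mathrm{vir}}
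\newcommand{\rel}{\mathrm{rel}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the comparison theorems]{A short proof of the comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Marcus and Wise proved that four constructions of relative and degenerate Gromov--Witten theory have virtual classes that agree under pushforward. We give a shorter proof. A computation at one node shows that J.~Li's theory is governed by equations $t=\lambda s^c$, and that the theories of Kim and of Abramovich--Fantechi come from it by extracting a root of $t$. Kim's theory also comes from that of Gross--Siebert and Abramovich--Chen, by blowing up and extracting roots. All three comparison maps are therefore base changes of explicit proper birational maps.
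\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To compute Gromov--Witten invariants by degeneration, one must be able to count curves in two smooth varieties glued along a divisor, and curves in each of the two with prescribed tangency to that divisor. J.~Li gave the first algebraic construction of such counts, using predeformable maps to expansions of the target \cite{Li1,Li2}. Abramovich and Fantechi replaced predeformability by transversality to an orbifold expansion \cite{AF}, and Kim replaced it by a logarithmic structure \cite{Kim}. Gross--Siebert, Chen and Abramovich--Chen then dispensed with expansions \cite{GS,Chen,AC}. We write $\Li$, $\AF$, $\Kim$ and $\ACGS$ for the four stacks of stable maps. Abramovich, Marcus and Wise showed that they define one theory.

\begin{theorem}[{\cite[Theorem~1.1]{AMW}}]\label{thm:main}
Let $X/V$ be a smooth pair or an acceptable degeneration. Fix discrete data and a twisting choice. There are proper maps
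\[
\AF\xrightarrow{\ \Psi\ }\Li\xleftarrow{\ \Theta\ }\Kim\xrightarrow{\ \Upsilon\ }\ACGS ,
\]
which respectively forget the orbifold structure, forget the logarithmic structure, and collapse the expansion and stabilize. They satisfy
\[
\Psi_*[\AF]^{\vir}=[\Li]^{\vir},\qquad
\Theta_*[\Kim]^{\vir}=[\Li]^{\vir},\qquad
\Upsilon_*[\Kim]^{\vir}=[\ACGS]^{\vir}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The four theories have the same primary invariants. They have the same descendant invariants when the $\psi$-classes are taken from the underlying stable map to $X$.
\end{corollary}

The proof in \cite{AMW} applies Costello's pushforward theorem \cite{Co} to stacks of maps to a universal target. It checks the hypotheses one at a time for each stack and each map: algebraicity, density of the nondegenerate locus, a complete intersection property, and finiteness of relative automorphisms. For $\Upsilon$ it constructs and studies a further moduli stack of diagrams of curves. Herr and Wise later found that Costello's theorem also needs a properness hypothesis on the maps between these stacks \cite{HW}.

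We keep the universal target, but we compute the maps, and these properties can then be read off. There are two observations.
\begin{enumerate}
\item Near a node $xy=s$ lying over a singularity $uv=t$, a predeformable map to the universal target is \emph{the same thing} as a unit $\lambda$ with $t=\lambda s^c$ (Lemma~\ref{lem:node}). So Li's stack is modelled on a fiber product of root stacks of the line. The stacks of Kim and of Abramovich--Fantechi are both modelled on a single root stack of the line. The maps $\Psi$ and $\Theta$ are proper and birational on these models because source and target are proper and birational over the line. The same equations account for Li's obstructions at the nodes.
\item It is easier to build $\Upsilon$ from its target. On logarithmic schemes $\Kim$ is a subfunctor of $\ACGS$, defined by requiring certain elements to be comparable and certain others to be divisible. These conditions are a blow-up and a root construction.
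\end{enumerate}

Several of the ingredients are due to others. The universal target comes from \cite{ACW,ACFW,AMW}, and the exact sequences of deformation sheaves in sections~\ref{sec:Li} and~\ref{sec:AF} follow \cite{AMW}. The equations $t=\lambda s^c$ appear in \cite[Section~1.1]{Li2}, and the contribution of the nodes to Li's obstructions is described in \cite{GV}. Ordering the values of a piecewise linear function to produce an expansion is an idea found in \cite[Section~6]{GS}, \cite[Section~5]{MW} and \cite{R1}; the invariance of virtual classes under logarithmic modification is the subject of \cite{AW}. The survey \cite[Section~2.9]{R2} describes Kim's stack as a normalization of Li's and identifies it with that of Abramovich--Fantechi. Our contribution is to derive the whole theorem directly from these local models. We use the definitions of \cite{AMW} and none of its results.

\subsection{Smooth pairs and acceptable degenerations}

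Schemes and stacks are locally of finite type over $\mathbf C$. Chow groups have rational coefficients. Logarithmic structures are fine and saturated.

Let $\sA=[\mathbf A^1/\Gm]$. A \emph{smooth pair} is a scheme $X$ with a smooth map to $\sA$; here $V$ is a point. An \emph{acceptable degeneration} is a morphism $X\to V$ lying over the multiplication map $\sA^2\to\sA$, such that $X\to\sA^2\times_{\sA}V$ is smooth. As the constructions require, $X$ is projective over $V$ and $V$ is of finite type and pure dimension.

The discrete data are the genus, the curve class, the number of ordinary markings and, for pairs, the contact orders $\alpha_i>0$ at further markings $p_i$. They are fixed throughout. The four stacks are Deligne--Mumford and proper over $V$ by the papers that introduced them. We write $\fM$ for the stack of marked prestable curves, with its usual logarithmic structure.

\subsection{Obstruction theories}

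A perfect obstruction theory for $M\to\sB$ is a closed embedding of the intrinsic normal sheaf $\sN_{M/\sB}$ in a vector bundle stack $\sE$. When $\sB$ has pure dimension, the class $[M/\sB]^{\vir}$ is the one whose pullback to $\sE$ is the class of the intrinsic normal cone \cite{BF,Kr}.

Like \cite{AMW}, we specify obstruction theories in the language of \cite{W}. To each lifting problem along a square-zero extension $S\subset S'$ with ideal $J$, one assigns an object of $\sE(S,J)$ whose trivializations are the solutions. This object will always be the torsor of local solutions. We use two general results.

\begin{proposition}\label{prop:change}
Let $M\to\sB\to\sZ$ be maps of algebraic stacks, with $M$ Deligne--Mumford and $\sB$, $\sZ$ of pure dimension. Let $\sE'$ and $\sE$ be perfect obstruction theories for $M/\sB$ and $M/\sZ$. Then $[M/\sB]^{\vir}=[M/\sZ]^{\vir}$ in each of the following cases, where all maps are required to be compatible with obstructions.
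\begin{enumerate}
\item[(a)] $\sB\to\sZ$ is smooth, and $\sE$ is the quotient of $\sE'$ by the tangent stack $T_{\sB/\sZ}$ \cite[Proposition~3]{KKP}, \cite[Proposition~6.5]{W}.
\item[(b)] $\sB\to\sZ$ is a representable local complete intersection morphism, and there is an exact sequence $0\to\sE'\to\sE\to\sN_{\sB/\sZ}|_M\to0$ \cite[Theorem~4.8]{Man}, \cite[Section~6]{W}.
\end{enumerate}
\end{proposition}

For a logarithmic stack $\sZ$, let $\Log(\sZ)$ be Olsson's stack of logarithmic structures over $\sZ$. It is algebraic and logarithmically \'etale over $\sZ$. A morphism to $\sZ$ is logarithmically \'etale if and only if the induced morphism to $\Log(\sZ)$ is \'etale \cite{Ol1}.

\section{Method of proof}

\subsection{Universal targets}\label{sec:universal}

Let $\sX/\sV$ be $\sA/\Spec\mathbf C$ for pairs and $\sA^2/\sA$ for degenerations. For a stack $\sB$ over $\sV$ put $\sB_V=\sB\times_{\sV}V$. The map $X\to\sX_V$ is smooth and strict. Its relative tangent bundle is $T=T^{\log}_{X/V}$.

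Let $\pi:C\to S$ be a curve with a map $f:C\to X$. Given a deformation of $C\to\sX_V$, the local lifts to $X$ form a torsor under $f^*T\otimes\pi^*J$. We write
\[
\sF=h^1/h^0(R\pi_*f^*T)
\]
for the resulting perfect obstruction theory.

We recall the universal expansion $\sX^{\exp}\to\sV^{\exp}$ \cite[Sections~2 and~8]{ACFW}. On logarithmic schemes, $\sA(S)=\Gamma(S,\oM_S)$. Write $a\le b$ if $b-a\in\oM_S$. For degenerations, let $\rho\in\Gamma(S,\oM_S)$ be the section defined by $S\to\sV$. A point of $\sX_S$ is a section $\varphi$ of the characteristic monoid, subject to $\varphi\le\rho$ for degenerations.

A map $S\to\sV^{\exp}$ is a choice of \emph{levels}. Locally these are sections
\[
0=\gamma_0\le\gamma_1\le\dots\le\gamma_k
\]
of $\oM_S$, taken up to repetition, with $\gamma_k=\rho$ for degenerations. The differences $\rho_l=\gamma_l-\gamma_{l-1}$ give \'etale charts $\sA^k\to\sV^{\exp}$. We write $t_l$ for a local equation corresponding to $\rho_l$.

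The expansion $\sX^{\exp}_S\subset\sX_S$ is the subfunctor on which $\varphi$ is locally comparable with every level. It is covered by the open substacks
\[
\sU_l=\{\gamma_{l-1}\le\varphi\le\gamma_l\}=[\{uv=t_l\}/\Gm],
\]
where $\Gm$ acts with weights $(1,-1)$, and for pairs by $\{\varphi\ge\gamma_k\}=\sA\times S$. The \emph{special locus} consists of the singular loci $u=v=0$ and, for pairs, the divisor in the last chart. Its complement is an algebraic space \'etale over $S$. Finally, $V^{\exp}=\sV^{\exp}_V$ and $X^{\exp}=X\times_{\sX}\sX^{\exp}$.

\subsection{Comparison of virtual fundamental classes}

\begin{definition}
A \emph{base} for $K\in\{\Li,\AF,\Kim,\ACGS\}$ is an algebraic stack $\sB$, of pure dimension and flat over $\sV$, with a map $K\to\sB_V$ for which $\sF$ is an obstruction theory and $[K]^{\vir}=[K/\sB_V]^{\vir}$.

A \emph{modification} is a proper map of Deligne--Mumford type that restricts to an isomorphism over a dense open substack with dense preimage.
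\end{definition}

Section~\ref{sec:spaces} defines stacks $\sB_K$ of maps to the universal target and proves the first of the next two lemmas. Section~\ref{sec:maps} proves the second.

\begin{mainlemma}\label{lem:A}
For each $K$, the stack $\sB_K$ is a base for $K$.
\end{mainlemma}

\begin{mainlemma}\label{lem:B}
For each map $p:K\to L$ of Theorem~\ref{thm:main} there is a base $\sB'$ for $K$ and a modification $q:\sB'\to\sB_L$ over $\sV$ such that $K=L\times_{\sB_L}\sB'$. The obstruction theory $\sF$ of $K$ is the pullback of that of $L$.
\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is the argument of \cite{Co,Man,HW}. We include it because $\sB'_V\to(\sB_L)_V$ need not be generically finite. Put $\sB=\sB_L$. Then $q_*[\sB']=[\sB]$ as cycles. We use twice that proper pushforward commutes with intersecting by a Cartier divisor \cite{Vi}. Equalities of cycles can be checked on smooth charts.

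First, $q_*[\sB'_V]=[\sB_V]$. There is nothing to prove for pairs. For degenerations, the maps from $\sB$ and $V$ to $\sA$ are locally given by functions $t$ and $t_V$. Then $\sB_V$ is the locus $t=z\,t_V$ in $\sB\times V\times\Gm$, where $z$ is the coordinate on $\Gm$. This is a Cartier divisor by flatness, and the same holds for $\sB'$.

Second, embed $L$ locally in a scheme $Y$ smooth over $\sB_V$, and let $Y'=Y\times_{\sB}\sB'$. The deformation to the normal cone of $K\subset Y'$ is a closed substack of the pullback of that of $L\subset Y$, so it is proper over the latter. The fundamental cycles of these two deformations are the closures of $[Y'\times\Gm]$ and $[Y\times\Gm]$. Hence one pushes forward to the other. Intersecting with the fiber over $0$ gives the same statement for the normal cones.

Thus the proper map $p^*\sF\to\sF$ carries the cycle of the intrinsic normal cone of $K/\sB'_V$ to that of $L/\sB_V$. Proper pushforward commutes with flat pullback \cite[Appendix~B]{BS}, so $p_*[K]^{\vir}=[L]^{\vir}$.
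\end{proof}

\subsection{Comparison of Gromov--Witten invariants}

The maps $\Psi$, $\Theta$ and $\Upsilon$ do not change the underlying stable map to $X$. The evaluation maps and $\psi$-classes are defined from that stable map, so Corollary~\ref{cor:main} follows from the projection formula.

\section{Spaces of stable maps}\label{sec:spaces}

\subsection{Expanded targets: the theory of J.~Li}\label{sec:Li}

\subsubsection{Predeformable maps}

Let $A$ be a noetherian strictly henselian local ring, and let $s,t$ lie in its maximal ideal. Let $U$ be the strict henselization of $\Spec A[x,y]/(xy-s)$ at the node. A map $U\to[\{uv=t\}/\Gm]$ is a pair of functions $(u,v)$ with product $t$, and its isomorphisms are the rescalings $(gu,g^{-1}v)$ by units $g$. The map is \emph{predeformable with contact order $c\ge1$} if, after ordering the branches, it is isomorphic to
\begin{equation}\label{eq:normal}
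(x^c,\lambda y^c)\qquad\text{for some }\lambda\in A^*\text{ with }t=\lambda s^c.
\end{equation}
This condition does not depend on the coordinates \cite[Definition~1.4 and Lemma~1.5]{Li2}.

\begin{lemma}\label{lem:node}
The unit $\lambda$ and the isomorphism with \eqref{eq:normal} are unique.
\end{lemma}

\begin{proof}
Suppose $gx^c=x^c$ and $g^{-1}\lambda y^c=\lambda'y^c$. The completed local ring of $U$ is
\[
x\hat A[[x]]\oplus\hat A\oplus y\hat A[[y]].
\]
For $i\ge0$, the coefficient of $x^{c+i}$ in $x^ch$ is the coefficient of $x^i$ in $h$. So the annihilator of $x^c$ lies in $y\hat A[[y]]$, and symmetrically for $y^c$. The first equation now puts $g$, and hence $g^{-1}$, in $1+y\hat A[[y]]$. The second puts $g^{-1}$ in $\lambda'/\lambda+x\hat A[[x]]$. Therefore $g=1$ and $\lambda=\lambda'$.
\end{proof}

A map from a prestable curve to $\sX^{\exp}_S$ is \emph{predeformable} if the singular locus is met only at nodes, called \emph{distinguished}, where the map has the form \eqref{eq:normal}. For pairs we also require the divisor to pull back to $\sum\alpha_ip_i$. Let $\sB_{\Li}$ be the stack of such maps. A point of $\Li$ is a point of $(\sB_{\Li})_V$ with a lift of $C\to\sX_V$ to $X$, such that the automorphism group is finite.

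\subsubsection{The local model}

Fix a closed point $\xi$ of $\sB_{\Li}$. Let $N$ be the set of nodes of its curve. Number the singular points of its target $1,\dots,k$. Let $E_l\subset N$ be the set of nodes over the $l$-th one, let $c_e$ be their contact orders, and put $E=\bigcup E_l$. Choose a smooth chart $Z$ of $\fM\times\sV^{\exp}$ at the image of $\xi$ on which the smoothing parameters $s_e$ ($e\in N$) and $t_l$ are part of a coordinate system. They define a smooth map $Z\to\sA^N\times\sA^k$.

Let $\sY_l$ be the fiber product over $\sA$ of the $c_e$-th power maps $\sA\to\sA$ for $e\in E_l$, with $\sY_l=\sA$ if $E_l$ is empty. It parameterizes a point $t_l$ of $\sA$ with a $c_e$-th root $s_e$ for each $e\in E_l$. Put
\[
\sY=\sA^{N\smallsetminus E}\times\prod_l\sY_l,\qquad B=Z\times_{\sA^N\times\sA^k}\sY .
\]
Concretely, $B$ is the subscheme of $Z\times\Gm^E$ with equations
\begin{equation}\label{eq:chart}
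t_l=\lambda_e\,s_e^{c_e}\qquad(e\in E_l).
\end{equation}
By Lemma~\ref{lem:node}, $\xi$ determines a point $b\in B$.

\begin{proposition}\label{prop:chart}
The stack $\sB_{\Li}$ is algebraic. An \'etale neighborhood of $b$ in $B$ is an \'etale chart at $\xi$ for the pullback of $\sB_{\Li}$ to $Z$.
\end{proposition}

\begin{proof}
The stack of all maps from prestable curves to $\sX^{\exp}/\sV^{\exp}$ is algebraic \cite[Theorem~1.2]{HR}. So its full substack $\sB_{\Li}$ has representable diagonal, and it suffices to construct the charts.

Let $C$ be the curve over $B$. Predeformable maps have no automorphisms over a fixed source and target, so they form an \'etale sheaf on $C$. We extend $\xi$ to a germ at each point of $C_b$. At $e\in E$ use $(x^{c_e},\lambda_ey^{c_e})$. At $p_i$ use the divisor $\alpha_ip_i$. Elsewhere the extension exists and is unique, because the target is \'etale over $B$. These germs form a section of the restriction of the sheaf to $C_b$. By proper base change it extends over an \'etale neighborhood of $b$.

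The resulting map to the pullback of $\sB_{\Li}$ is formally \'etale. Indeed, deforming a predeformable map over a given deformation in $Z$ is a local problem on $C$. It has a unique solution away from the distinguished nodes. At such a node, Lemma~\ref{lem:node} identifies the solutions with the lifts of $\lambda_e$ that satisfy \eqref{eq:chart}. If $e$ has been smoothed, \eqref{eq:chart} determines $\lambda_e$.
\end{proof}

Each $\sY_l$ is flat, proper and of Deligne--Mumford type over $\sA$, and isomorphic to $\sA$ over the open point, since this is true of root stacks. As $B$ is smooth over $\sY$, it follows that $\sB_{\Li}$ is flat over $\sV$ and has the same pure dimension as $\fM\times\sV^{\exp}$. In particular the equations \eqref{eq:chart} form a regular sequence.

\subsubsection{The obstruction theory}

We recall Li's obstruction theory relative to $\fM$ \cite[Section~1.2]{Li2}, in the form given in \cite[Section~3.2]{AMW}. Assume that $V\to\sV$ is smooth, as in \cite{Li2}; see Remark~\ref{rem:V} for other $V$.

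Let $\et(C/S)$ be the site of pairs $U/W$, with $U$ \'etale over $C$ and $W$ \'etale over $S$. Fix a deformation of $C$ over $S'$. A \emph{local solution} over $U/W$ is an extension of $W\to V^{\exp}$ together with a predeformable extension of $U\to X^{\exp}$ above it. Local solutions form a torsor under the Picard stack $\sD$ of local solutions for the trivial deformation. Li's obstruction theory $\sE$ is the stack of $\sD$-torsors.

\begin{proof}[Proof of Lemma~\ref{lem:A} for $\Li$]
Put $\sB=(\sB_{\Li})_V$ and $\sZ=\fM\times V^{\exp}$. The pairs $\varnothing/W$ form an open subtopos $\et(S)$ of $\et(C/S)$, with closed complement $\et(C)$. On this subtopos $\sD$ restricts to $\sD_S=T_{V^{\exp}}\otimes J$.

Let $\sE^{\rel}$ be the stack of $\sD$-torsors trivialized over $\et(S)$. An extension $S'\to V^{\exp}$ is exactly such a trivialization of the torsor of local solutions. Hence $\sE^{\rel}$ is an obstruction theory for $\Li$ over $\sZ$. Trivializations exist locally on $S$ and form a torsor under $\sD_S$, so $\sE$ is the quotient of $\sE^{\rel}$ by $T_{V^{\exp}}$. By both parts of Proposition~\ref{prop:change}, it now suffices to construct an exact sequence
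\begin{equation}\label{eq:seq}
0\to\sF\to\sE^{\rel}\to\sN_{\sB/\sZ}\to0
\end{equation}
compatible with obstructions. This also shows that $\sE^{\rel}$ is perfect.

View Picard stacks as complexes in degrees $[-1,0]$. Then $\sE^{\rel}$ is given by cohomology with supports in $\et(C)$:
\[
\sE^{\rel}=h^1/h^0(R\pi_*\sK),\qquad
\sK=\operatorname{Cone}\bigl(\sD|_C\to\pi^{-1}\sD_S\bigr)[-1].
\]
Define $\sD''$, $\sK''$ and $\sE''$ in the same way with $\sX_V$ in place of $X$. Thus $\sE''$ is an obstruction theory for $\sB/\sZ$. Since $X\to\sX_V$ is smooth, $\sD\to\sD''$ is locally surjective. Its kernel is $f^*T\otimes\pi^*J$, supported on $\et(C)$. We get a triangle $f^*T\otimes\pi^*J\to\sK\to\sK''$. As $R^2\pi_*$ of the first term vanishes, the sequence $0\to\sF\to\sE^{\rel}\to\sE''\to0$ is exact. Its maps are induced by the evident maps of local solutions, so they respect obstructions.

It remains to identify $\sE''$. Away from the distinguished nodes, a map to the universal expansion deforms uniquely with its source and target, so $\sK''$ is acyclic there. At $e\in E_l$, Lemma~\ref{lem:node} says that a local solution is a deformation of the expansion together with a lift $\lambda'_e$ such that $t'_l=\lambda'_e(s'_e)^{c_e}$. Here $t'_l$ can be prescribed at will, since $t_l:V^{\exp}\to\sA$ is smooth. The stalk of $\sK''$ at $e$ is therefore
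\[
[\,J\xrightarrow{\ t_l\ }J\,]\qquad\text{in degrees }0,1.
\]
The first term records the variation of $\log\lambda_e$. The second receives the obstruction $t'_l-\lambda'_e(s'_e)^{c_e}$.

The locus of distinguished nodes is finite over $S$, so the stalk of $R\pi_*\sK''$ is the sum of these complexes over $e\in E$. That sum is the complex defining the normal sheaf of the complete intersection \eqref{eq:chart}, with the same obstruction. Hence $\sN_{\sB/\sZ}\to\sE''$ is an equivalence, and we have \eqref{eq:seq}.
\end{proof}

\begin{remark}\label{rem:V}
If $V\to\sV$ is not smooth, local solutions need not exist. Li defines the class of a special fiber by Gysin pullback from the family \cite{Li2}. The class $[\Li/(\sB_{\Li})_V]^{\vir}$ commutes with such pullbacks, because $\sB_{\Li}$ is flat over $\sV$ and virtual pullbacks commute with Gysin maps \cite{Man}. So it equals Li's class in that case too. For the remaining $V$, which Li does not treat, we take it as the definition of $[\Li]^{\vir}$. It is also the class used in \cite[Section~2.2]{AMW}.
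\end{remark}

\subsection{Twisted expansions: the theory of Abramovich and Fantechi}\label{sec:AF}

A \emph{twisting choice} $\bfr$ assigns a common multiple to each finite multiset of positive integers. Let $\sB_{\AF}$ be the stack of transversal maps from twisted curves $\cC$ to twisted expansions of $\sX/\sV$, subject to the following rules. Each part of the special locus is twisted to the order $r$ that $\bfr$ assigns to the contact orders along it. A point of contact order $c$ has index $r/c$, and $\cC$ has no other orbifold points. At a node, transversal means predeformable with contact order $1$ on an \'etale chart. At $p_i$ it means that the twisted divisor pulls back to the reduced marking. The stack $\AF$ is obtained from $(\sB_{\AF})_V$ by adding a lift to $X$ and requiring finite automorphism groups. Untwisting gives $\sB_{\AF}\to\sB_{\Li}$ and $\Psi$.

In the notation of Proposition~\ref{prop:chart}, let $r_l$ be any common multiple of the $c_e$, $e\in E_l$. Define
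\begin{equation}\label{eq:w}
w:\sA^{N\smallsetminus E}\times\sA^k\to\sY,\qquad t_l=\tau_l^{r_l},\quad s_e=\tau_l^{r_l/c_e}\quad(e\in E_l),
\end{equation}
where the $\tau_l$ are the coordinates of $\sA^k$.

\begin{proposition}\label{prop:AF}
Over the chart $B$, the map $\sB_{\AF}\to\sB_{\Li}$ is the base change of $w$, with $r_l=\bfr(\{c_e\}_{e\in E_l})$.
\end{proposition}

\begin{proof}
Put $d_e=r_l/c_e$. To twist the target is to choose an $r_l$-th root $\tau_l$ of each $t_l$ in $\sA$ \cite[Section~7]{ACFW}. To twist the curve is to choose a $d_e$-th root $\sigma_e$ of each $s_e$, $e\in E$ \cite[Section~1]{Ol2}. Away from the distinguished nodes, the twisting and the lift of the map are unique.

Near $e$ the twisted curve is $[\{\tilde x\tilde y=\sigma_e\}/\mu_{d_e}]$, with $x=\tilde x^{d_e}$ and $y=\tilde y^{d_e}$. By Lemma~\ref{lem:node} with $c=1$, a transversal map on the chart is uniquely of the form $(\tilde x,\kappa\tilde y)$ with $\tau_l=\kappa\sigma_e$. Its $\mu_{d_e}$-translates are uniquely isomorphic to it, so it descends uniquely to the quotient. It untwists to $(x^{c_e},\kappa^{r_l}y^{c_e})$.

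A lift of the given map is therefore an isomorphism $\kappa:\sigma_e\simeq\tau_l$ in $\sA$ whose $r_l$-th power is $\lambda_e$. Use $\kappa$ to eliminate $\sigma_e$. What remains is $\tau_l$, with isomorphisms $\tau_l^{r_l}\simeq t_l$ and $\tau_l^{d_e}\simeq s_e$ compatible with $\lambda_e$. This is a lift along $w$.
\end{proof}

In particular $\sB_{\AF}$ is algebraic, of pure dimension, and flat over $\sV$.

The obstruction theory $\sE$ of \cite[Appendix~C]{AF} is relative to the stack $V^{\bfr}$ of twisted expansions labelled by contact orders. It consists of the torsors under the Picard stack $\sD$ of local deformations of the marked curve $\cC$ together with its map, the target being fixed.

\begin{proof}[Proof of Lemma~\ref{lem:A} for $\AF$]
Define $\sD''$ in the same way for the universal target. Smoothness of $X\to\sX_V$ gives an exact sequence
\[
0\to f^*T\otimes\pi^*J\to\sD\to\sD''\to0 .
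\]
By transversality, the map from $\cC$ to the twisted expansion of $\sX$ is smooth of relative dimension one, except at the undistinguished nodes, where it is a family of nodal curves. Let $\Omega$ be its sheaf of relative differentials, twisted by the ordinary markings. The $\sD''$-torsors are classified by $\Ext^2(\Omega,\pi^*J)$. This vanishes locally on $S$, because $\Omega$ has projective dimension at most one and is locally free away from a locus finite over $S$.

Hence $(\sB_{\AF})_V$ is smooth over $V^{\bfr}$ with tangent stack $\pi_*\sD''$, and the long exact sequence presents $\sE$ as the quotient of $\sF$ by that tangent stack. Apply Proposition~\ref{prop:change}(a).
\end{proof}

\subsection{Logarithmic expansions: the theory of B.~Kim}\label{sec:Kim}

Consider the functor that assigns to a logarithmic scheme $S$ the following data: a logarithmic curve $C/S$, a map $S\to\sV^{\exp}$, and a logarithmic map $C\to\sX^{\exp}_S$ that has the prescribed contact orders and sends no component of a fiber into the special locus. Let $\sB_{\Kim}$ be the logarithmic stack representing it, that is, the stack of its minimal objects. Again $\Kim$ is obtained by adding a lift to $X$ and requiring finite automorphism groups.

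\begin{proposition}\label{prop:Kim}
Forgetting logarithmic structures defines a map $\sB_{\Kim}\to\sB_{\Li}$. Over the chart $B$ it is the base change of $w$, with $r_l=\lcm\{c_e\}_{e\in E_l}$. The logarithmic structure is pulled back from the source of $w$.
\end{proposition}

\begin{proof}
Let $S$ be a logarithmic scheme. To make the source and target logarithmic over $S$ is to choose lifts $\tilde s_e,\tilde t_l\in M_S$ of $s_e,t_l$. Call their classes $\delta_e,\rho_l\in\oM_S$.

Near a node $e$ over the singular point of $\sU_l$, a logarithmic map is a pair of sections of $\oM_C$ with sum $\rho_l$. Each of the two vanishes on one branch, since neither branch maps to the singular point. So the pair is $c$ times the pair of classes of the coordinates $x,y$, for some $c\ge1$, and $\rho_l=c\delta_e$. Thus $\tilde t_l=\lambda\tilde s_e^{\,c}$ for a unique unit $\lambda$, and the underlying map is $(x^c,\lambda y^c)$. In particular it is predeformable.

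Conversely, suppose the underlying map is given by $S\to B$. It lifts uniquely away from the distinguished nodes. By Lemma~\ref{lem:node}, it lifts at $e$ exactly when $\tilde t_l=\lambda_e\tilde s_e^{\,c_e}$, and then uniquely. So a lift consists of sections $\delta_e,\rho_l$ of $\oM_S$ with $\rho_l=c_e\delta_e$ for $e\in E_l$, together with an isomorphism between the map $S\to\sY$ that they define and the given one.

The integers $r_l/c_e$ have no common factor, and $\oM_S$ is saturated with torsion-free groupification. Hence these relations hold if and only if there is a section $\epsilon_l$ of $\oM_S$, necessarily unique, with $\rho_l=r_l\epsilon_l$ and $\delta_e=(r_l/c_e)\epsilon_l$. This is a logarithmic lift along $w$.
\end{proof}

Kim's obstruction theory is the torsor of local logarithmic extensions of $C\to X^{\exp}$. It is relative to a stack \'etale over $\Log(\fM\times V^{\exp})$ \cite[Section~7.1]{Kim}.

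\begin{proof}[Proof of Lemma~\ref{lem:A} for $\Kim$]
The map $\sX^{\exp}\to\sV^{\exp}$ is logarithmically \'etale, so a logarithmic map to the universal expansion deforms uniquely with its source and target. This has two consequences. Kim's obstruction theory is $\sF$, and $\sB_{\Kim}$ is \'etale over $\Log(\fM\times\sV^{\exp})$.

The last stack is logarithmically smooth. It is therefore reduced, and its logarithmic structure is generically trivial. So it has pure dimension $\dim\fM$ and is flat over $\sV$. An \'etale change of base does not affect the normal cone. Hence \emph{every} stack \'etale over $\Log(\fM\times\sV^{\exp})$ through which $\Kim$ factors is a base for $\Kim$.
\end{proof}

\subsection{Unexpanded targets: the theory of Gross--Siebert and Abramovich--Chen}

The stack $\ACGS$, with its basic logarithmic structure, represents the functor of logarithmic maps $\oC\to X$ over $V$ whose underlying map is stable. Its obstruction theory is the torsor of local logarithmic extensions of the map, relative to $\Log(\fM\times V)$ \cite[Section~5]{GS}.

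Let $\sB_{\ACGS}$ be the stack over $\Log(\fM\times\sV)$ that parameterizes logarithmic maps $\varphi:\oC\to\sX$ over $\sV$ with the given contact orders. We impose no minimality condition on it. The map $\ACGS\to\sB_{\ACGS}$ is strict.

\begin{proof}[Proof of Lemma~\ref{lem:A} for $\ACGS$]
The maps $\varphi$ are sections of $\pi_*\oM_{\oC}$ satisfying open conditions. This \'etale sheaf commutes with strict base change, because $\pi$ is proper. So $\sB_{\ACGS}$ is representable and \'etale over $\Log(\fM\times\sV)$. We conclude as for $\Kim$.
\end{proof}

\section{Maps between moduli spaces}\label{sec:maps}

\subsection{Roots: the cartesian squares for $\Psi$ and $\Theta$}

\begin{proof}[Proof of Lemma~\ref{lem:B} for $\Psi$ and $\Theta$]
Let $K$ be $\AF$ or $\Kim$, and take $\sB'=\sB_K$. The composite $\sA\to\sY_l\to\sA$ defined by \eqref{eq:w} is the $r_l$-th root stack. Both it and $\sY_l\to\sA$ are proper, quasi-finite and of Deligne--Mumford type, and are isomorphisms over the open point, whose preimages are dense. So $w$ is a quasi-finite modification. By Propositions~\ref{prop:AF} and~\ref{prop:Kim}, so is $q:\sB_K\to\sB_{\Li}$.

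In all three theories, the remaining datum is a lift of $C\to\sX_V$ to $X$, where $C$ is the coarse curve, and $\sF$ is the obstruction theory of this lift. The square is thus cartesian before stability is imposed, and $\sF$ pulls back. The geometric fibers of $q$ have finitely many objects, each with finitely many automorphisms. Therefore an object has finite automorphism group if and only if its image does.
\end{proof}

\subsection{Blow-ups and roots: the cartesian square for $\Upsilon$}

Let $(\oC,\varphi)$ be a logarithmic $S$-point of $\sB_{\ACGS}$. At a geometric point $s$, the section $\varphi$ is a function on the dual graph of $\oC_s$. It has values $\varphi(v)\in\oM_{S,s}$ at the vertices and integer slopes along the edges and legs. Let $\Lambda_s$ be the set consisting of $0$, the values $\varphi(v)$ and, for degenerations, $\rho$. Define $\sB'\subset\sB_{\ACGS}$ to be the subfunctor on which the following hold for all $s$.
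\begin{enumerate}
\item[(i)] The set $\Lambda_s$ is totally ordered.
\item[(ii)] If an edge or leg leaves $v$ with slope $c>0$ and crosses $\gamma\in\Lambda_s$, then $\gamma-\varphi(v)$ is divisible by $c$ in $\oM_{S,s}$.
\end{enumerate}
Here an edge from $v$ to $v'$ crosses $\gamma$ if $\varphi(v)<\gamma<\varphi(v')$, and a leg at $v$ crosses $\gamma$ if $\varphi(v)<\gamma$.

\begin{lemma}\label{lem:mod}
The functor $\sB'$ is represented by a logarithmically \'etale modification of $\sB_{\ACGS}$.
\end{lemma}

\begin{proof}
Near $s$, the elements of $\Lambda_s$ extend to sections whose images make up the nearby sets $\Lambda_{s'}$. So (i) asks that finitely many pairs of sections be comparable. For each pair, this is a base change of the blow-up of $\sA^2$ at the origin.

Now work near a point $s$ of the resulting stack. Every crossing at a nearby point comes from a crossing at $s$. If a crossing at $s$ disappears at a nearby point, then $\gamma$ becomes the value at an endpoint, and the divisibility is automatic. So (ii) asks that finitely many sections be divisible by given integers. For each section, this is a base change of a power map $\sA\to\sA$.

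These base changes are taken among saturated logarithmic stacks, and saturation is finite. Each step is therefore proper, of Deligne--Mumford type and logarithmically \'etale, and is an isomorphism where the logarithmic structure is trivial. That locus is dense in source and target, since both are logarithmically smooth.
\end{proof}

Given an $S$-point of $\sB'$, condition (i) lets us use the sets $\Lambda_s$ as levels. This defines $S\to\sV^{\exp}$. Let $C\subset\oC$ be the subfunctor on which $\varphi$ is locally comparable with every level.

On an edge or leg as in (ii) we have $\varphi=\varphi(v)+ca$, where $a$ is the distance from $v$. By saturation, $\varphi$ is comparable with a crossed level $\gamma$ exactly when $a$ is comparable with $(\gamma-\varphi(v))/c$. So $C$ is the logarithmic curve obtained by subdividing $\oC$ at the crossings (Appendix~\ref{app}). It maps to $\sX^{\exp}_S$, and every vertex lies at a level, so no component maps into the special locus. We call $C\to\sX^{\exp}_S$ the \emph{expansion} of $(\oC,\varphi)$.

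To see which maps are expansions, we need the usual description of stability. A \emph{bubble} is one of the $\mathbf P^1$-bundles inserted in $X^{\exp}_s$. A component of $C_s$ is \emph{trivial} if it is a smooth rational curve with two special points that covers a fiber of a bubble, totally ramified at those points.

\begin{lemma}\label{lem:stable}
A predeformable map $C_s\to X^{\exp}_s$ is stable if and only if every component that is unstable for $C_s\to X$ is trivial and every bubble receives a nontrivial component.
\end{lemma}

\begin{proof}
Suppose the map is stable. A component that is unstable for $C_s\to X$ is not contracted in $X^{\exp}_s$, so it covers a fiber of a bubble. It meets both ends of that fiber, and only at special points. It has at most two special points, so it is trivial. If a bubble received only trivial components, every scaling of that bubble would lift to $C_s$.

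Conversely, assume the two conditions. A subgroup of finite index in the automorphism group preserves each component and is the identity on the nontrivial ones. It fixes an interior point of each bubble, so it acts trivially on the target. It then acts on the trivial components by deck transformations, and is finite.
\end{proof}

\begin{proposition}\label{prop:exp}
Expansion defines an isomorphism of logarithmic stacks
\[
\ACGS\times_{\sB_{\ACGS}}\sB'\simeq\Kim .
\]
Under it, the projection to $\ACGS$ is $\Upsilon$.
\end{proposition}

\begin{proof}
We compare logarithmic $S$-points. Let $\oC\to X$ be stable and satisfy (i) and (ii). Its expansion maps to $X^{\exp}=X\times_{\sX}\sX^{\exp}$. The new components are trivial, and each bubble receives a component of $\oC$ by the definition of $\Lambda_s$. So the expansion is stable by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:chain}, stabilizing its map to $X$ recovers the logarithmic map $\oC\to X$.

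Conversely, take an $S$-point $C\to X^{\exp}$ of $\Kim$, and let $\nu:C\to\oC$ be the stabilization of $C\to X$. By Lemma~\ref{lem:stable}, $\nu$ contracts exactly the trivial components. By Lemma~\ref{lem:chain}, $(\oC,\nu_*M_C)$ is a logarithmic curve and $C$ is a subdivision of it. The logarithmic map to $X$ factors through $\oC$ by adjunction. This construction is the map $\Upsilon$ of \cite{AMW}.

Every vertex of $C_s$ lies at a level, and every bubble receives a component of $\oC_s$. So the set of levels is $\Lambda_s$, which gives (i). No edge or leg of $C_s$ crosses a level, and the contracted vertices lie on edges and legs of $\oC_s$ of nonzero slope. So the points of subdivision are exactly the crossings. This gives (ii), and shows that $C$ is the expansion of $\oC$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B} for $\Upsilon$]
Lemma~\ref{lem:mod} and Proposition~\ref{prop:exp} give the modification and the square. The square is cartesian on underlying stacks because $\ACGS\to\sB_{\ACGS}$ is strict.

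To show that $\sB'$ is a base for $\Kim$, it suffices by section~\ref{sec:Kim} to show that the map $\sB'\to\fM\times\sV^{\exp}$ defined by $C$ and the levels is logarithmically \'etale. The map $\sB'\to\fM\times\sV$ defined by $\oC$ is logarithmically \'etale, and $\sV$ and $\sV^{\exp}$ are logarithmically \'etale over a point. So we need only see that subdivision identifies deformations of $\oC$ with deformations of $C$ over a strict square-zero extension $S\subset S'$.

Let $C'$ be a deformation of $C$. Since $R\nu_*\cO_C=\cO_{\oC}$ compatibly with base change, $\nu_*\cO_{C'}$ is the structure sheaf of a flat deformation of $\oC$. By Lemma~\ref{lem:chain}, giving it the logarithmic structure $\nu_*M_{C'}$ is inverse to subdivision.

Finally, the torsor of lifts to $X$ on $C$ is the pullback of the one on $\oC$. Pullback identifies the two stacks $\sF$, again because $R\nu_*\cO_C=\cO_{\oC}$.
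\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Chains of rational curves}\label{app}

At a node of a logarithmic curve over $S$, the classes $a,b\in\oM$ of the two coordinates are the distances from the two ends of the edge. Their sum is its length $\delta$. Given $0\le\epsilon_1\le\dots\le\epsilon_j\le\delta$ in $\oM_S$, consider the subfunctor on which $a$ is locally comparable with each $\epsilon_i$. It is covered by nodes of lengths $\epsilon_1,\epsilon_2-\epsilon_1,\dots,\delta-\epsilon_j$, so it is again a logarithmic curve. We call it the \emph{subdivision} at the $\epsilon_i$. Legs are subdivided in the same way.

The following lemma is a version of results in \cite[Section~6]{GS} and \cite[Appendix~B]{AMW}. We give a direct proof.

\begin{lemma}\label{lem:chain}
Let $C$ be a logarithmic curve over $S$. Let $\nu:C\to\oC$ be a map of marked prestable curves that, on each fiber, contracts some chains of smooth rational components with two special points each and is otherwise an isomorphism. Then $(\oC,\nu_*M_C)$ is a logarithmic curve, and $C$ is a subdivision of it. If $C$ was obtained by subdividing a logarithmic curve $(\oC,M_{\oC})$, then $\nu_*M_C=M_{\oC}$.
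\end{lemma}

\begin{proof}
The fibers of $\nu$ are points or chains of rational curves. Hence $R\nu_*\cO_C=\cO_{\oC}$ compatibly with base change, and a line bundle of degree zero on each component of a fiber of $\nu$ is trivial over an \'etale neighborhood of the image point (see \cite[Section~1]{Kn}). In particular $\nu_*M_C$ is a logarithmic structure.

Let $z\in\oC$ be a node whose preimage is a chain with nodes of lengths $\delta_0,\dots,\delta_j$. Put $\delta=\sum\delta_i$. A section of $\oM_C$ near the chain is a nonnegative piecewise linear function on a path with these edge lengths. Its torsor of lifts to $M_C$ has degree on each component equal, up to sign, to the change of slope there. So the section lifts over a neighborhood of $z$ exactly when it is linear. The nonnegative linear functions are generated by $\oM_S$ and the distances $a,b$ from the two ends, with $a+b=\delta$.

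Choose lifts $\tilde x,\tilde y$ of $a,b$ whose product is a lift $\tilde s\in M_S$ of $\delta$. Their images $x,y\in\nu_*\cO_C=\cO_{\oC}$ satisfy $xy=s$. On the fiber through $z$, each of them is a uniformizer on one branch and vanishes on the other. By flatness they are \'etale coordinates for the node. The same description of $\nu_*M_C$ holds at nearby points. Thus $\nu_*M_C$ is the standard logarithmic structure of a node of length $\delta$. If $C$ was a subdivision, we may take $\tilde x,\tilde y$ from $M_{\oC}$, which proves the last assertion.

Put $\epsilon_i=\delta_0+\dots+\delta_{i-1}$, with lift $\tilde\epsilon_i\in M_S$. On $C$ the function $a$ is locally comparable with each $\epsilon_i$, so $C$ maps to the subdivision of $\oC$ at these points. On the $i$-th component of the chain, $\tilde x/\tilde\epsilon_i$ is a rational function with one simple zero and one simple pole. Hence the map is an isomorphism on fibers, and so an isomorphism by flatness. It preserves edge lengths, so it is strict.

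For a chain that ends in a marking, the argument is the same using $a$ alone. In that case $x$ is a local equation for the marking.
\end{proof}

\end{document}
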